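\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]
\newtheorem{example}{Example}[section]

\newcommand{\RR}{{\bf R}}
\newcommand{\ZZ}{{\bf Z}}
\newcommand{\XX}{{\cal X}}
\newcommand{\Pf}{\operatorname{Pf}}
\newcommand{\Proof}{\noindent{\bf Proof. }}
\newcommand{\finbox}{\hspace*{\fill}$\rule{0.17cm}{0.17cm}$\par\medskip}

\begin{document}

\title{Fair Integral Multiflows}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Frank and Murota proved that the integral network flows which are decreasingly minimal on an edge-set $F$ are described by a box of width at most one on $F$, and that a cheapest one can be found in strongly polynomial time. We extend their theory to integral multiflows with node and edge capacities. This model includes network flows, bidirected flows, $b$-matchings and Mader's path packings, and it is not integrally convex. The loads of two decreasingly minimal multiflows are shown to differ by at most two on each node and edge in $F$, and a cheapest such multiflow is computed in strongly polynomial time. When the non-terminal nodes are unconstrained, these multiflows are characterized by a box, a length function and a laminar family of cuts. The bound two is sharp. So is the range of commodity graphs, namely the complete multipartite ones: for any other, the width is unbounded and the problem is NP-hard.
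\end{abstract}

\section{Introduction}

When a network has to carry a given amount of traffic, one often wants to spread the burden evenly. One formalization of this wish is decreasing minimality. A member of a set of vectors is {\bf decreasingly minimal} (dec-min) if its components, sorted in non-increasing order, form a lexicographically smallest sequence. The fractional theory goes back to Megiddo \cite{Meg} and Fujishige \cite{Fuj}. Frank and Murota \cite{FMconvex} developed its discrete counterpart for M-convex sets.

Our starting point is their theorem on flows \cite[Theorem~2.1]{FMflow}. Among the integral feasible flows of a digraph with prescribed net in-flows, those which are dec-min on an edge-set $F$ are exactly the ones lying in a certain box, and this box has width at most one on $F$. The box, and hence a cheapest dec-min flow, can be computed in strongly polynomial time. Both results were carried over to submodular flows in \cite{FMsub}. The most general structural result of this kind that we know of concerns integrally convex sets. The dec-min elements of such a set are its points in the intersection of a unit box and a face of its convex hull; see Murota and Tamura \cite{MT}.

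Integral convexity fails for the network problems in which parity plays a role. Already for $b$-matchings in non-bipartite graphs, the dec-min elements need not lie in a unit box, and they need not be cut out by a face and a box of any size (Example~\ref{ex}).

Here we treat integral multiflows, that is, packings of paths which join terminals of different classes under node and edge capacities. The maximum number of paths was determined by Mader \cite{Mad}. Lov\'asz \cite{Lov80} approached the problem through matroid parity, and Pap \cite{Pap} solved it in strongly polynomial time for arbitrary capacities. Linear costs were studied by Karzanov \cite{Kar} for edge-disjoint paths, by Babenko and Karzanov \cite{BaK} for half-integral node-capacitated multiflows, and by Yamaguchi \cite{Yam} for node-disjoint paths. The flows of \cite{FMflow} form a special case of this model (Remark~\ref{rem:flows}).

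We prove that a box of width two takes the place of the unit box, even if $F$ contains nodes of large degree. The reason is a property of all non-decreasing separable convex costs: if two optimal multiflows differ by at least three at a node, then the cost of that node is linear between the two loads. This property also leads to a strongly polynomial algorithm for a cheapest dec-min multiflow. If only edges and terminals are constrained, we obtain an exact description of the dec-min multiflows as well.

Section~\ref{sec:def} states the three main theorems. Section~\ref{sec:pf} contains a lemma on Pfaffians, from which the bound on the width is derived in Section~\ref{sec:width}. The exact description is proved in Section~\ref{sec:desc}, and the algorithm is developed in Section~\ref{sec:alg}. Section~\ref{sec:lim} shows that the bound cannot be lowered and that no further commodity graph can be allowed.

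\section{Decreasingly minimal integral multiflows}\label{sec:def}

\subsection{Multiflows}

Let $G=(V,E)$ be a loopless undirected graph. A set $T\subseteq V$ of {\bf terminals} is partitioned into classes $T_1,\dots,T_q$, and the other nodes are called {\bf inner}. A simple path is {\bf admissible} if its ends are terminals of different classes and its other nodes are inner. A {\bf multiflow} assigns non-negative weights to admissible paths. It is {\bf integral} if the weights are integers, and its {\bf amount} is the total weight. Its {\bf load} $x(a)$ on $a\in V\cup E$ is the total weight of the paths containing $a$.

We are given a positive integer $K$ and capacities $g:V\cup E\to\ZZ_+$. A multiflow is {\bf feasible} if it has amount $K$ and $x\le g$. An element $a$ with $g(a)\ge K$ is {\bf uncapacitated}. We are also given a set $F\subseteq V\cup E$ and, for each $a\in F$, a strictly increasing function $h_a:\ZZ_+\to\RR$. A feasible integral multiflow (or its load vector $x$) is {\bf $F$-dec-min} if $(h_a(x(a)):a\in F)$ is dec-min among the vectors arising in this way from feasible integral multiflows. The basic case is $h_a(j)=j$. Other choices express initial loads or relative congestion.

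\begin{theorem}\label{thm:width}
Any two $F$-dec-min load vectors $x$ and $y$ satisfy $|x(a)-y(a)|\le 2$ for every $a\in F$.
\end{theorem}

For $Z\subseteq V$, let $\partial(Z)$ consist of the edges with exactly one end in $Z$ and of the terminals in $Z$. A family of sets is {\bf laminar} if any two members are disjoint or nested.

\begin{theorem}\label{thm:desc}
Suppose that a feasible integral multiflow exists, and that the inner nodes are uncapacitated and do not belong to $F$. Then there are integral vectors $f^*\le g^*$ and $x^\circ$ on $E\cup T$, a length function $\ell:E\to\RR_+$ and a laminar family $\cal L$ of subsets of $V$ such that a feasible integral multiflow with load vector $x$ is $F$-dec-min if and only if the following criteria hold.

\smallskip
\noindent{\rm (O1)} \ $f^*(a)\le x(a)\le g^*(a)$ for every $a\in E\cup T$.

\noindent{\rm (O2)} \ Every path of positive weight is $\ell$-shortest among all admissible paths.

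\noindent{\rm (O3)} \ $\sum_{a\in\partial(Z)}|x(a)-x^\circ(a)|=1$ for every $Z\in\cal L$.

\smallskip
\noindent Moreover, $g^*(a)-f^*(a)\le2$ for every $a\in F$.
\end{theorem}

As in \cite{FMflow}, rounding a rational number counts as an elementary operation.

\begin{theorem}\label{thm:alg}
Let $h_a(j)=j+h_a(0)$ with $h_a(0)\in\ZZ$ for $a\in F$, and let $c:V\cup E\to\ZZ$ be non-negative outside $F$. In strongly polynomial time, one can decide whether a feasible integral multiflow exists and, if so, compute an $F$-dec-min one of minimum cost $cx$. The smallest box containing the restrictions to $F$ of all $F$-dec-min load vectors, and the data of Theorem~\ref{thm:desc} whenever it applies, can also be computed in strongly polynomial time.
\end{theorem}

\begin{remark}\label{rem:flows}
Consider the integral solutions of $Ax=m$, $f\le x\le g$, where the data are finite integers and each column of $A$ has exactly two non-zero entries, both in $\{1,-1\}$. These are the integral flows of a bidirected graph. If the two entries always have opposite signs, they are the flows of \cite{FMflow}. (Infinite bounds outside $F$ can be replaced by large finite ones without losing any restriction to $F$.)

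Split each node $v$ into terminals $v^+$ and $v^-$, each forming a class, and attach the ends of the edges according to their signs. Give an edge $e$ the capacity $g(e)-f(e)$ and put $h_e(j):=j+f(e)$. Add an uncapacitated edge $v^+v^-$. For a large integer $N$, give $v^-$ and $v^+$ the capacities $N$ and $N+(m-Af)(v)$, and let $K$ be half of the total capacity of the terminals. A feasible multiflow saturates every terminal, so the feasible integral loads on the original edges are exactly the vectors $x-f$. The three theorems therefore apply to bidirected flows. Since every admissible path is now a single edge, (O2) can be absorbed into (O1).
\end{remark}

\subsection{Approach of the proofs}\label{sec:approach}

By a {\bf convex cost} we mean a function $\varphi$ on $\ZZ$ which is finite, non-decreasing and convex on some $\{0,\dots,k\}$ and is $+\infty$ elsewhere. Its {\bf slopes} are the $k$ numbers $\varphi(j)-\varphi(j-1)$, $1\le j\le k$. We disregard additive constants, so $\varphi(j)$ is the sum of the $j$ smallest slopes. A {\bf separable convex cost} is a sum $\Phi(x)=\sum_a\varphi_a(x(a))$ of convex costs. A minimizer is always understood to have finite value.

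Call a positive function $\psi$ on a finite set of reals {\bf rapid} if $\psi(\tau')\ge(|F|+2)\psi(\tau)$ whenever $\tau'>\tau$. Looking at the first position where two sorted vectors differ, one sees that
\begin{equation}\label{rapid}
\sum_{a\in F}\psi(h_a(x(a)))
\end{equation}
orders the vectors exactly as the decreasing order does. Each function $\psi\circ h_a$ is increasing and strictly convex. This device is taken from \cite{FMII}.

In Sections \ref{sec:width} and \ref{sec:alg} the network is {\bf normalized} as follows. Subdivide every edge by an inner node which inherits its data. For each class, add a new terminal and join it to every member of the class by a path of length two. The middle nodes of these paths have capacity $K$ and cost zero, and are not in $F$. The old terminals become inner. Now the classes are singletons, only inner nodes carry data, and every edge has an inner end of degree two.

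Each old admissible path extends to a new one. Each new admissible path contains an old one, between two consecutive old terminals of different classes. Therefore extension and shortening both preserve $F$-dec-minimality and, for non-negative costs, the property of being cheapest. In a normalized network, $U$ denotes the set of inner nodes, and $\XX_K\subseteq\ZZ^U$ is the finite set of load vectors of all integral multiflows of amount $K$. Capacities will be expressed through the costs.

Finally, we recall the theorem of Lov\'asz \cite{Lov76} and Cherkassky \cite{Che}, in the form obtained by contracting each class. For a vector $y$ on $E$, let $d_y(Z)$ be its sum over the edges with exactly one end in $Z$. Call $Z$ an {\bf $i$-set} if $Z\cap T=T_i$, and in this case put
\[
s_Z(y):=d_y(Z)-\sum_{t\in T_i}d_y(t).
\]

\begin{theorem}[Lov\'asz, Cherkassky]\label{thm:LC}
Let $y\in\ZZ_+^E$ have even degree $d_y(v)$ at every inner node $v$, and let $s_Z(y)\ge0$ for every $i$ and every $i$-set $Z$. Then there is an integral multiflow of amount $\frac12\sum_{t\in T}d_y(t)$ whose edge loads are at most $y$.
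\end{theorem}

\section{A lemma on Pfaffians}\label{sec:pf}

Let $\bf F$ be the field of rational functions, with rational coefficients, in finitely many indeterminates. Each indeterminate has a real weight, and the weight of a monomial is the sum of the weights of its factors. For a polynomial $f$, let $\nu(f)$ be the least weight of a monomial of $f$, with $\nu(0)=+\infty$. Setting $\nu(f/f'):=\nu(f)-\nu(f')$ gives a valuation of $\bf F$. For a matrix, $\nu$ denotes the least value of an entry.

Let $u=(u_1,\dots,u_k)$ and $w=(w_1,\dots,w_k)$ be further indeterminates, of weight zero. The value of a polynomial in ${\bf F}[u,w]$ is then the least value of its coefficients. For a $k\times k$ matrix $P$ we write $P(u,w):=u^\top Pw$.

\begin{lemma}\label{lem:pf}
Let $B=\begin{pmatrix}P&R\\-R^\top&Q\end{pmatrix}$ be a skew-symmetric matrix over $\bf F$ with $k\times k$ blocks, $k\ge1$. If both polynomials
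\begin{equation}\label{small}
R(u,u),\qquad R(u,u)R(w,w)-R(u,w)R(w,u)-P(u,w)Q(u,w)
\end{equation}
have positive value, then $\nu(\Pf B)>0$.
\end{lemma}

\Proof
Write $R=S+N$ with $S$ symmetric and $N$ skew-symmetric. The first hypothesis gives $\nu(S)>0$. Since $R(u,w)R(w,u)=S(u,w)^2-N(u,w)^2$, the second gives
\begin{equation}\label{disc}
\nu\bigl(N(u,w)^2-P(u,w)Q(u,w)\bigr)>0.
\end{equation}

We show that $\nu(N)>0$ may be assumed. This is immediate if $P=0$. Otherwise choose an entry $P_{ij}$ of least value and let $\tau:=N_{ij}/P_{ij}$. Subtract $\tau$ times the first block row of $B$ from the second, and do the same with the block columns. This replaces $N$ by $N-\tau P$ and $Q$ by $Q-2\tau N+\tau^2P$. It preserves $P$, $S$, $\Pf B$ and the polynomial in \eqref{disc}. So we may assume that $N_{ij}=0$.

Suppose that $\nu(N)\le0$. By \eqref{disc}, $\nu(P)+\nu(Q)=2\nu(N)$. Divide each of $N,P,Q$ by one of its entries of least value and pass to the residue field of $\nu$. We obtain non-zero skew-symmetric matrices $\bar N,\bar P,\bar Q$ and a non-zero scalar $\varepsilon$ with
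\[
\bar N(u,w)^2=\varepsilon\,\bar P(u,w)\,\bar Q(u,w).
\]
A reducible bilinear form has rank one, whereas $\bar P$ has rank at least two. Hence $\bar P(u,w)$ is irreducible and divides $\bar N(u,w)$. Comparing degrees, $\bar N$ is a non-zero scalar multiple of $\bar P$. This contradicts $\bar N_{ij}=0\ne\bar P_{ij}$.

Thus $\nu(N)>0$. It follows that $\nu(R)>0$ and, by \eqref{disc}, that $\nu(P)+\nu(Q)>0$. Up to sign, each term of $\Pf B$ is a product of $l$ entries of $P$, $l$ entries of $Q$ and $k-2l$ entries of $R$, for some $l$. So each term has positive value.
\finbox

\section{Minimizers of convex costs: Proof of Theorem~\ref{thm:width}}\label{sec:width}

\begin{theorem}\label{thm:key}
In a normalized network, let $x$ and $y$ minimize a separable convex cost $\Phi$ over $\XX_K$. If $y(v)\ge x(v)+3$ for some $v\in U$, then $\varphi_v$ is linear on the interval $[x(v),y(v)]$.
\end{theorem}

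The proof reads the minimum cost from a Pfaffian, as is done for weighted matroid parity in \cite{IK}. Representing the terminals by pairwise independent vectors of a plane comes from Schrijver's form \cite[Chapter~73]{Sch} of the reduction in \cite{Lov80}. The additional point is that the copies of $v$ may be replaced by linear combinations of themselves, which makes Lemma~\ref{lem:pf} applicable.

\medskip
\Proof
Put $\mu:=\Phi(x)$, $r:=x(v)$, $k:=y(v)-r$ and $\gamma:=(\varphi_v(r+k)-\varphi_v(r))/k$. Suppose that $\varphi_v$ is not linear on $[r,r+k]$. By convexity,
\begin{equation}\label{chord}
\varphi_v(j+i)\le\varphi_v(j)+i\gamma\qquad(0\le j\le r,\ 0\le i\le k),
\end{equation}
with strict inequality if $0<i<k$.

For each inner node $a\ne v$, take one copy of $a$ for every slope of $\varphi_a$, with that slope as its cost. Take $r$ copies of $v$ whose costs are the $r$ smallest slopes of $\varphi_v$, and a set $C=\{1,\dots,k\}$ of further copies of $v$, each of cost $\gamma$. Let $c_i$ denote the cost of copy $i$. Copies inherit the adjacencies of their originals. In particular, no two members of $C$ are adjacent.

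Choose distinct integers $\lambda_t$ $(t\in T)$. Consider the exterior algebra with two generators $\xi_i,\eta_i$ for each copy $i$ and one generator $\theta_s$ for each of $2K$ {\bf slots} $s$. Define the $2$-form
\[
\alpha:=\sum_{i\notin C}L_i\,\xi_i\eta_i+\sum_{\{i,j\}}H_{ij}\,(\xi_i\eta_j+\xi_j\eta_i)+\sum_{s,t,i}Y_{sti}\,\theta_s(\xi_i+\lambda_t\eta_i).
\]
The second sum is over adjacent copies. The third is over slots $s$, terminals $t$ and copies $i$ adjacent to $t$. The coefficients $L_i$, $H_{ij}$, $Y_{sti}$ are indeterminates of weights $0$, $(c_i+c_j)/2$, $c_i/2$, respectively.

For $I\subseteq C$, let $\alpha_I$ arise from $\alpha$ by deleting the generators of the copies in $C-I$ and the terms containing them. Let $A_I$ be the skew-symmetric matrix of $\alpha_I$. Then $\Pf A_I$ is the coefficient of the product of all remaining generators in $\exp(\alpha_I)$.

\begin{claim}\label{cl:val}
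$\nu(\Pf A_\emptyset)=\nu(\Pf A_C)=\mu$, and $\nu(\Pf A_I)>\mu$ if $0<|I|<k$.
\end{claim}

\Proof
Regard $L_i$ as a loop at $i$, $H_{ij}$ as an edge $ij$, and $Y_{sti}$ as an edge $si$ with label $t$. Since $2$-forms commute, a monomial in these indeterminates appears in $\exp(\alpha_I)$ with a positive multiple of the product of the corresponding $2$-forms. In a monomial of $\Pf A_I$, every slot therefore has degree one and every remaining copy has degree two. So the monomial consists of $K$ disjoint paths between slots, together with loops and cycles. We have
\begin{align*}
(\xi_i+\lambda\eta_i)(\xi_i\eta_j+\xi_j\eta_i)&=-\xi_i\eta_i(\xi_j+\lambda\eta_j),\\
(\xi_i+\lambda\eta_i)(\xi_i+\lambda'\eta_i)&=(\lambda'-\lambda)\,\xi_i\eta_i .
\end{align*}
Hence a path with end labels $t,t'$ contributes the product of its generators times $\pm(\lambda_t-\lambda_{t'})$. In particular, $t\ne t'$ for each path.

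Project the $K$ paths to walks in $G$ and shorten these to admissible paths. We obtain $z\in\XX_K$ with $z(a)\le n_a$ for all $a\in U$, where $n_a$ is the number of remaining copies of $a$ not covered by loops. The weight of the monomial is the total cost of these copies, and all members of $I$ are among them. By \eqref{chord} and monotonicity,
\[
\text{weight}\ \ge\ \sum_{a\in U}\varphi_a(n_a)\ \ge\ \Phi(z)\ \ge\ \mu ,
\]
where the first inequality is strict if $0<|I|<k$.

Conversely, an integral multiflow with load vector $x$ lifts to $K$ disjoint paths through the cheapest copies outside $C$. Attach their ends to distinct slots and cover the other copies outside $C$ by loops. The resulting monomial has weight $\mu$, and its coefficient in $\Pf A_\emptyset$ is a product of non-zero factors $\pm(\lambda_t-\lambda_{t'})$. In the same way $y$, which uses all $r+k$ copies of $v$, gives a monomial of weight $\mu$ in $\Pf A_C$.
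\finbox

By the claim, $A_\emptyset$ is non-singular. Put the generators $\xi_1,\dots,\xi_k,\eta_1,\dots,\eta_k$ last, and write
\[
A_C=\begin{pmatrix}A_\emptyset&D\\-D^\top&0\end{pmatrix},\qquad
B:=D^\top A_\emptyset^{-1}D=\begin{pmatrix}P&R\\-R^\top&Q\end{pmatrix}.
\]
For a matrix $W$ with $2k$ rows and an even number of columns, the Schur complement formula gives
\begin{equation}\label{schur}
\Pf\begin{pmatrix}A_\emptyset&DW\\-(DW)^\top&0\end{pmatrix}=\Pf A_\emptyset\cdot\Pf(W^\top BW).
\end{equation}
Taking the identity for $W$, we obtain $\nu(\Pf B)=0$.

Now substitute, simultaneously,
\[
H_{1j}\mapsto\sum_{i\in C}u_iH_{ij},\quad Y_{st1}\mapsto\sum_{i\in C}u_iY_{sti},\quad
H_{2j}\mapsto\sum_{i\in C}w_iH_{ij},\quad Y_{st2}\mapsto\sum_{i\in C}w_iY_{sti}.
\]
The members of $C$ have the same neighbours and the same cost. So each indeterminate is replaced by a sum of monomials of its own weight, and the value of a polynomial cannot decrease. The substitution fixes $A_\emptyset$. It turns $A_{\{1\}}$ and $A_{\{1,2\}}$ into the matrix on the left of \eqref{schur} with
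\[
W=\begin{pmatrix}u&0\\0&u\end{pmatrix}\quad\text{and}\quad W=\begin{pmatrix}u&w&0&0\\0&0&u&w\end{pmatrix},
\]
respectively. For these two matrices, $\Pf(W^\top BW)$ equals the respective polynomial in \eqref{small}, up to sign. As $k\ge3$, Claim~\ref{cl:val} shows that both have positive value. Lemma~\ref{lem:pf} now yields $\nu(\Pf B)>0$, a contradiction.
\finbox

\paragraph{Proof of Theorem~\ref{thm:width}.}
Normalize the network. Let $\Phi$ be given by \eqref{rapid} for $0\le x\le g$, with a rapid $\psi$. Its minimizers over $\XX_K$ are the $F$-dec-min load vectors. Since $\varphi_a$ is strictly convex for $a\in F$, Theorem~\ref{thm:key} excludes a difference of three or more on $F$.
\finbox

\section{Description of the $F$-dec-min multiflows: Proof of Theorem~\ref{thm:desc}}\label{sec:desc}

In this section the network is not normalized, and load vectors are restricted to $E\cup T$. Form $G^+$ by joining a new node $\rho$ to every terminal, and identify $t\in T$ with the edge $t\rho$. Then $\partial(Z)$ is the cut of $Z$ in $G^+$. Let $\Lambda$ be the set of integral vectors with even degree at every node of $G^+$, and let
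\[
\Pi:=\{x\in\RR_+^{E\cup T}:\ x(t)=d_x(t)\ (t\in T),\ \ x(T)=2K,\ \ s_Z(x)\ge0\ \text{for all $i$ and all $i$-sets } Z\}.
\]
Here $d_x$ refers to $G$, and $x(S):=\sum_{a\in S}x(a)$. The load vector of an integral multiflow of amount $K$ lies in $\Pi\cap\Lambda$. By Theorem~\ref{thm:LC}, every member of $\Pi\cap\Lambda$ dominates such a load vector.

We use two theorems of Edmonds and Johnson \cite{EJ70,EJ73}; see also \cite[Chapters 36 and 29]{Sch}. In a bidirected graph, each of the two ends of an edge or loop is either entering or leaving. An {\bf $O$-join} is an edge-set whose nodes of odd degree form the set $O$.

\begin{theorem}[Edmonds and Johnson]\label{thm:EJ}
{\rm (A)} In a bidirected graph, prescribe an even net out-flow at each node. A flow $y$ with values in $[0,1]$ is a convex combination of $(0,1)$-valued flows if and only if
\begin{equation}\label{blossom}
y(S-J)+|J|-y(J)\ge1\quad\text{for every cut $S$ and every $J\subseteq S$ with $|J|$ odd}.
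\end{equation}
{\rm (B)} Let a graph with edge weights $w\ge0$ have an $O$-join, and fix a node $\rho$. There is a laminar family $\cal L$ of node-sets $Z$ with $\rho\notin Z$ and $|Z\cap O|$ odd, and there are numbers $\sigma_Z>0$ $(Z\in\cal L)$ whose sum is the minimum weight of an $O$-join, such that for each edge $e$ the sum of the $\sigma_Z$ whose cut contains $e$ is at most $w(e)$. These, and a minimum $O$-join, can be computed in polynomial time.
\end{theorem}

\subsection{Separating the cut conditions from parity}

The next lemma is a convex-cost relative of results of Karzanov \cite{Kar}, Burlet and Karzanov \cite{BuK}, and Keijsper, Pendavingh and Stougie \cite{KPS}, who combined cut and parity inequalities for edge-disjoint paths. We give a direct proof which also covers classes and terminal costs.

\begin{lemma}\label{lem:split}
Let $z$ minimize a separable convex cost $\Phi$ on $E\cup T$ over the load vectors of integral multiflows of amount $K$. There is a vector $p$ such that $z$ minimizes $px$ over $\Pi$ and minimizes $\Phi(x)-px$ over $\Lambda$.
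\end{lemma}

\Proof
Replace each edge $a$ of $G^+$ by parallel copies, one for each slope of $\varphi_a$, and let $c\ge0$ be the vector of these slopes. For a vector $y$ on the copies, let $\bar y(a)$ be its sum over the copies of $a$. Let $\Omega$ be the convex hull of the $(0,1)$-vectors $y$ with $\bar y\in\Lambda$. These vectors have an even sum on every cut, so each point of $\Omega$ satisfies \eqref{blossom}.

\begin{claim}\label{cl:int}
The linear program $\min\{cy: y\in\Omega,\ \bar y\in\Pi\}$ has an integral optimal solution.
\end{claim}

\Proof
After a small non-negative perturbation of $c$, we may assume that the optimum $y$ is unique. Put $x:=\bar y$, and call an $i$-set $Z$ tight if $s_Z(x)=0$. The inequality $s_{T_i}(x)\ge0$ forces $x$ to vanish on the edges induced by $T_i$, so $T_i$ is tight. By submodularity there is a largest tight $i$-set $Z_i$. For an $i$-set $Z$ and a $j$-set $Z'$ with $i\ne j$, we have
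\begin{equation}\label{posi}
s_Z+s_{Z'}\ge s_{Z-Z'}+s_{Z'-Z}
\end{equation}
on non-negative vectors. Hence the disjoint sets $W_i:=Z_i-\bigcup_{j<i}Z_j$ are tight. By the max-flow min-cut theorem, there is a flow of amount $x(T_i)$ from $T_i$ to $T-T_i$ on the copies of the edges of $G$, with capacities $y$. It saturates the cuts of $T_i$ and of $W_i$ in the outward direction.

We turn $y$ into a bidirected flow.
\begin{itemize}
\item A copy $e$ with both ends in $W_i$ is replaced by two opposite directed edges. Their values have sum $y(e)$, and their difference is the net value of the $i$-th flow on $e$.
\item Any other copy of an edge of $G$ keeps its value and leaves both of its ends.
\item A copy of $t\rho$ keeps its value and is directed from $\rho$ to $t$.
\item Each node in $V-\bigcup_iW_i$ receives sufficiently many loops entering it twice, with values in $[0,1]$ which balance the node.
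\end{itemize}
The net out-flow is $2K$ at $\rho$ and zero elsewhere. This flow satisfies \eqref{blossom}. Indeed, if $J$ contains none, one or both of the two edges replacing a copy $e$ in the cut, then these two contribute at least $y(e)$, $1-y(e)$ or $y(e)$, respectively. So the inequality follows from the one for $y$ and the odd set of copies represented exactly once in $J$.

By Theorem~\ref{thm:EJ}(A), the flow is a convex combination of $(0,1)$-valued flows. In each of these, cancel the opposite pairs in which both edges have value one, and then forget the directions and the loops. As $c\ge0$, one of the resulting $(0,1)$-vectors $y'\in\Omega$ satisfies $cy'\le cy$.

Put $x':=\bar y'$. At a terminal, every edge of positive value arising from $E$ is leaving, so $x'$ satisfies the equations of $\Pi$. Flow conservation gives $s_Z(x')\ge0$ for each $i$-set $Z\subseteq W_i$, with equality for $Z=W_i$. Now let $Z\subseteq Z_i$ be an $i$-set. For $j<i$, inequality \eqref{posi} with $Z'=W_j$ gives $s_Z(x')\ge s_{Z-W_j}(x')$. Removing $W_1,\dots,W_{i-1}$ in turn, we reach a subset of $W_i$. Thus $s_Z(x')\ge0$.

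So $x'$ satisfies every constraint of $\Pi$ which is tight at $x$. Therefore $y+\varepsilon(y'-y)$ is feasible for small $\varepsilon>0$, and uniqueness implies $y=y'$.
\finbox

By the claim and Theorem~\ref{thm:LC}, the value of the linear program is $\Phi(z)$. Write its second constraint as $\bar y=x$, $x\in\Pi$, and let $p$ be an optimal dual multiplier of this equation. Then
\[
\Phi(z)=\min_{y\in\Omega}(cy-p\bar y)+\min_{x\in\Pi}px=\min_{x\in\Lambda}(\Phi(x)-px)+\min_{x\in\Pi}px .
\]
Since $z\in\Pi\cap\Lambda$, it attains both minima on the right.
\finbox

\subsection{The box and the laminar family}\label{sec:box}

\paragraph{Proof of Theorem~\ref{thm:desc}.}
Fix an $F$-dec-min multiflow with load vector $z$. With a view to the algorithm, we choose a cost with few values. For $a\notin F$, let $\varphi_a$ be zero on $[0,g(a)]$. For $a\in F$, let
\[
\varphi_a(j):=\psi\bigl(h_a(\max\{j,z(a)-2\})\bigr)\qquad(0\le j\le\min\{g(a),z(a)+2\}).
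\]
At most $5|F|$ arguments of $\psi$ occur here, and $\psi$ maps the $i$-th smallest to $(|F|+2)^i$. Raising a component in $F$ makes a vector strictly larger in the decreasing order. Together with Theorem~\ref{thm:width}, this shows that the load vectors minimizing $\Phi$ are exactly the $F$-dec-min ones.

The vector $p$ of Lemma~\ref{lem:split} has the following properties, where the $p$-length of a path includes its two terminals.

\smallskip
\noindent(a) \ $p\ge0$ on the edges between inner nodes, and all paths of the fixed multiflow are $p$-shortest admissible paths.

\noindent(b) \ $z$ minimizes $\Phi(x)-px$ over $\Lambda$.

\smallskip
\noindent
Property (a) holds because $\Pi$ is closed under increasing $x$ on an edge between inner nodes, and contains $K$ times the load vector of each admissible path. From now on, $p$ may be any vector satisfying (a) and (b).

Since $\Phi(x)=px+(\Phi(x)-px)$, a feasible integral multiflow is $F$-dec-min if and only if its paths are $p$-shortest and its load vector minimizes $\Phi(x)-px$ over $\Lambda$. To obtain $\ell$ from $p$, add $p(t)$ and a large common constant to each edge at $t$, for every terminal $t$. The first condition then becomes (O2).

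For the second condition, choose a minimizer $x^\circ(a)$ of $\varphi_a(j)-p(a)j$, and let $\zeta_a(j)$ be this function minus its minimum. Put $w(a):=\min\{\zeta_a(x^\circ(a)-1),\zeta_a(x^\circ(a)+1)\}$. By convexity,
\begin{equation}\label{grow}
\zeta_a(j)\ge w(a)\,|j-x^\circ(a)|\qquad(j\ne x^\circ(a)).
\end{equation}
Let $O$ be the set of nodes of $G^+$ at which $x^\circ$ has odd degree. An integral vector $x$ belongs to $\Lambda$ precisely if $J(x):=\{a: x(a)-x^\circ(a)\text{ is odd}\}$ is an $O$-join. Apply Theorem~\ref{thm:EJ}(B) to the edges of $G^+$ with finite $w$; these contain the $O$-join $J(z)$. Let $\omega(a)\le w(a)$ be the sum of the $\sigma_Z$ with $a\in\partial(Z)$. For $x\in\Lambda$,
\begin{equation}\label{chain}
\sum_a\zeta_a(x(a))\ \ge\ \omega(J(x))=\sum_{Z\in\cal L}\sigma_Z\,|J(x)\cap\partial(Z)|\ \ge\ \sum_{Z\in\cal L}\sigma_Z .
\end{equation}
The bound is attained by changing $x^\circ$ by $\pm1$ along a minimum $O$-join. So the minimizers over $\Lambda$ are the members of $\Lambda$ for which both inequalities are equalities.

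The first is an equality if and only if $\zeta_a(x(a))=\omega(a)$ for $a\in J(x)$ and $\zeta_a(x(a))=0$ for $a\notin J(x)$. For each $a$, the values allowed by this condition form an interval. If $w(a)=0$, it is the set of minimizers of $\zeta_a$. If $w(a)>0$, then by \eqref{grow} it consists of $x^\circ(a)$ and of those neighbours $j$ of $x^\circ(a)$ with $\zeta_a(j)=\omega(a)$. These intervals give (O1).

The elements of $\partial(Z)$, $Z\in\cal L$, have $w(a)>0$. Under (O1), equality in the second inequality of \eqref{chain} is therefore (O3). Finally, for $a\in F$, shrink the interval to the smallest one containing all $F$-dec-min loads of $a$. By Theorem~\ref{thm:width}, its length is at most two.
\finbox

\section{Computing a cheapest $F$-dec-min multiflow}\label{sec:alg}

If $h_a(j)=j+h_a(0)$, then $x(F)$ is the same for all $F$-dec-min load vectors. By adding a constant to $c$ on $F$, we may thus assume that $c\ge0$. Normalize the network and put $n:=|U|$. Replacing each $c(v)$ by $(nK+1)c(v)+1$ only breaks ties, so we assume that $c>0$.

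The algorithm rounds a fractional solution, fixes most of its paths, and solves a small remaining problem. Pap \cite{Pap} used this scheme for maximum multiflows. For decreasing minimality, it is justified by a proximity theorem which follows from Theorem~\ref{thm:key}.

\subsection{Proximity}

\begin{lemma}\label{lem:one}
Let $\Phi'$ arise from a separable convex cost $\Phi$ by inserting one slope $\gamma\ge0$ at a node $v$. Suppose that the slopes of $\Phi'$ at each node are distinct. If $x$ minimizes $\Phi$ and $x'$ minimizes $\Phi'$ over $\XX_K$, then $\|x-x'\|_\infty\le2$.
\end{lemma}

\Proof
Let $\chi_v$ be the unit vector of $v$. Inserting a slope $\tau$ at $v$ gives the cost $\Phi^\tau(y)=\min\{\Phi(y),\Phi(y-\chi_v)+\tau\}$. Let $\mu$ and $\mu'$ be the minima of $\Phi(y)$ and $\Phi(y-\chi_v)$ over $y\in\XX_K$, where $\mu'=+\infty$ is allowed.

If $\mu\le\mu'+\gamma$, then $x$ and $x'$ both minimize $\Phi^\gamma=\Phi'$. Otherwise $\Phi(x'-\chi_v)=\mu'$, and both minimize $\Phi^\tau$ for $\tau:=\mu-\mu'>\gamma$. In either case no node has three equal slopes, so Theorem~\ref{thm:key} gives the bound.
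\finbox

\begin{theorem}\label{thm:prox}
Let $\Phi$ be a separable convex cost with positive slopes which is finite somewhere on $\XX_K$, and let $p\in\RR^U$ be positive. Suppose that $w$ minimizes $\Phi(x)-px$ over $\ZZ^U$ and that $z_0$ minimizes $px$ over $\XX_K$. Then $\Phi$ has a minimizer $z$ over $\XX_K$ with $\|z-z_0\|_\infty\le2\|w-z_0\|_1$.
\end{theorem}

\Proof
At each node $v$, the first $w(v)$ slopes are at most $p(v)$ and the others are at least $p(v)$. Slightly lower the former and raise the latter, so that they become distinct and stay positive. If the changes are small enough, a minimizer $z$ of the perturbed cost also minimizes $\Phi$.

At each node with $z_0(v)>w(v)$, insert $z_0(v)-w(v)$ new distinct slopes from the interval $(0,p(v))$, one at a time. Afterwards, at each node with $z_0(v)<w(v)$, delete $w(v)-z_0(v)$ of the slopes below $p(v)$, one at a time. Every intermediate cost has a minimizer, since it is finite at $z$ during the insertions and at $z_0$ during the deletions.

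The final cost $\Phi_0$ has exactly $z_0(v)$ slopes below $p(v)$ at each $v$. Hence $z_0$ minimizes $\Phi_0(x)-px$, and so it minimizes $\Phi_0$ over $\XX_K$. Apply Lemma~\ref{lem:one} to each of the $\|w-z_0\|_1$ steps.
\finbox

\subsection{The fractional problem}\label{sec:frac}

Let ${\cal D}\subseteq\RR^U$ be the set of vectors dominating the load vector of a fractional multiflow of amount $K$, and let ${\cal D}_g:=\{x\in{\cal D}:x\le g\}$. Take one flow from each terminal to the other terminals, with total amount $K$, and require $x(v)$ to be at least the total in-flow at $v$. This describes $\cal D$ by a linear system of polynomial size with a $(0,\pm1)$-matrix. Tardos \cite{Tar} showed that a linear program can be solved with a number of operations polynomial in the size of its constraint matrix. So the programs below, and their duals, are solvable in strongly polynomial time.

Assume that ${\cal D}_g\ne\emptyset$, and extend each $h_v$ linearly to the reals. We use the usual sequence of linear programs for lexicographic problems (cf.\ \cite{NO}). In round $i$, minimize $\beta$ subject to $x\in{\cal D}_g$ and
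\begin{align}
h_v(x(v))&=\beta_j&&(v\in F_j,\ j<i),\label{fix}\\
h_v(x(v))&\le\beta&&(v\in F-(F_1\cup\dots\cup F_{i-1})).\label{free}
\end{align}
Let $\beta_i$ be the minimum. Let $\pi_i\ge0$ be the vector of optimal dual multipliers of \eqref{free}, whose sum is one, and let $F_i$ be its support. By complementary slackness, an optimal solution of one round is feasible in the next, so $\beta_1\ge\beta_2\ge\cdots$.

After $k\le|F|$ rounds, the sets $F_i$ partition $F$. Let $\hat x$ minimize $cx$ over ${\cal D}_g$ subject to \eqref{fix} for all $j\le k$. Each round multiplies the common denominator of the $\beta_j$ by at most a subdeterminant of a $(0,\pm1)$-matrix, so all numbers have polynomial length.

Decompose the flows belonging to $\hat x$ into a polynomial number $r$ of weighted paths, discarding cycles. Round the weights up or down to integers $m_P$ with sum $K$, and let $z_0\in\XX_K$ be the resulting load vector.

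\begin{lemma}\label{lem:near}
If a feasible integral multiflow exists, then some cheapest $F$-dec-min load vector $z$ satisfies $\|z-z_0\|_\infty\le2nr$.
\end{lemma}

\Proof
By duality in round $i$, there is a vector $\pi_i'$ supported on $F_1\cup\dots\cup F_{i-1}$ such that the optimal solutions of that round minimize $(\pi_i+\pi_i')x$ over ${\cal D}_g$. So does $\hat x$, which agrees with them on $F_1\cup\dots\cup F_i$. Likewise, $\hat x$ minimizes $(c+\pi')x$ over ${\cal D}_g$ for some $\pi'$ supported on $F$. For a large number $M$, used only in this proof, put
\[
\pi:=\pi'+\sum_{i=1}^kM^{k+1-i}(\pi_i+\pi_i').
\]
Then $\hat x$ minimizes $(c+\pi)x$ over ${\cal D}_g$. The vector $\pi$ vanishes outside $F$, and
\begin{equation}\label{order}
\pi(v)=(\pi_i(v)+o(1))\,M^{k+1-i}\qquad(v\in F_i,\ M\to\infty).
\end{equation}
Adding the dual multipliers of $x\le g$, we obtain $p\ge c+\pi>0$ such that $\hat x$ minimizes $px$ over $\cal D$, and $p(v)=c(v)+\pi(v)$ whenever $\hat x(v)<g(v)$. Since $p>0$, the $r$ weighted paths have load vector exactly $\hat x$, and all of them are $p$-shortest. Thus $z_0$ minimizes $px$ over $\XX_K$. Moreover, $w:=\lfloor\hat x\rfloor$ satisfies $\|w-z_0\|_1\le nr$.

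Fix a strictly increasing function $\vartheta:\RR\to(0,1)$, and let
\[
\psi(\tau):=M^{e(\tau)},\qquad e(\tau):=|\{j:\beta_j<\tau\}|+\vartheta(\tau).
\]
Put $\Phi(x):=cx+\sum_{v\in F}\psi(h_v(x(v)))$ for $0\le x\le g$. On the finitely many arguments that occur, $\psi$ is rapid for large $M$, and its values tend to infinity with $M$. Hence, for large $M$, the minimizers of $\Phi$ over $\XX_K$ are the cheapest $F$-dec-min load vectors.

In view of Theorem~\ref{thm:prox}, it remains to show that $w$ minimizes $\Phi(x)-px$. For $v\in F_i$ we have $h_v(w(v))\le\beta_i<h_v(w(v)+1)$, and therefore
\[
e\bigl(h_v(w(v))\bigr)<k+1-i<e\bigl(h_v(w(v)+1)\bigr).
\]
By \eqref{order}, for large $M$ the first $w(v)$ slopes of $\varphi_v$ are at most $c(v)+\pi(v)$, and the others are at least this number. The same holds trivially for $v\notin F$. If $p(v)>c(v)+\pi(v)$, then $w(v)=g(v)$ and there are no slopes of the second kind. So $w(v)$ minimizes $\varphi_v(j)-p(v)j$ in all cases.
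\finbox

\subsection{Reduction to a small amount}\label{sec:small}

Put $\Theta:=2nr|E|$. Let $b$ be the load vector of the multiflow with weights $\max\{m_P-\Theta,0\}$, and let $K-K'$ be its amount. Then $b\le\hat x\le g$ and $K'\le r\Theta$.

\begin{lemma}\label{lem:bulk}
If $z\in\XX_K$ and $\|z-z_0\|_\infty\le2nr$, then some $x'\in\XX_{K'}$ satisfies $b+x'\le z$.
\end{lemma}

\Proof
The load of an edge equals the load of an inner end of degree two. So we may regard $z$, $z_0$ and $b$ as vectors on $E$, and the bound on $z-z_0$ persists. Let $s$ be one of the linear forms $y\mapsto y(e)$ or $y\mapsto s_Z(y)$. Its coefficients are $0,\pm1$, and it is non-negative on each admissible path.

If $s$ vanishes on all paths with $m_P>\Theta$, then $s(z-b)=s(z)\ge0$. Otherwise $s(z_0-b)\ge\Theta$, and so $s(z-b)\ge\Theta-2nr|E|=0$. Furthermore, $z-b$ has even degree at each inner node and total degree $2K'$ at the terminals. Theorem~\ref{thm:LC} gives an integral multiflow of amount $K'$ with edge loads at most $z-b$. The load of an inner node is half the sum of the loads of its edges, so $b+x'\le z$.
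\finbox

By Lemmas \ref{lem:near} and \ref{lem:bulk}, it suffices to optimize over the vectors $b+x'$ with $x'\in\XX_{K'}$ and $x'\le g-b$. The strongly polynomial preprocessing of Frank and Tardos \cite{FT} replaces $c$ by an integral vector $\bar c$, of length polynomial in $n$ and $\log K'$, such that $cd$ and $\bar cd$ have the same sign for every integral $d$ with $\|d\|_1\le nK'$. In particular, $\bar c>0$. For $0\le j\le\min\{K',g(v)-b(v)\}$ put
\[
\varphi_v(j):=\bar c(v)j+(K'\bar c(U)+1)\,\psi\bigl(h_v(b(v)+j)\bigr),
\]
omitting the second term if $v\notin F$. Here $\psi$ maps the $i$-th smallest of its polynomially many arguments to $(|F|+2)^i$. Our task is to minimize this separable convex cost over $\XX_{K'}$.

Replace each inner node by one copy for every slope, with that slope as its cost. Replace each terminal by a class of $K'$ copies of cost zero. Join the copies of adjacent nodes, and let the length of an edge be the mean of the costs of its ends. An integral multiflow of amount $K'$ and finite cost lifts to $K'$ node-disjoint admissible paths whose total length is that cost. Conversely, such paths project and shorten to a multiflow of no greater cost.

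Yamaguchi \cite{Yam}, using the weighted linear matroid parity algorithm \cite{IK}, proved the following: for non-negative edge lengths, a prescribed number of node-disjoint admissible paths of minimum total length can be found, or shown not to exist, in polynomial time. The encoding length of our instance is polynomial in the size of $G$ alone.

\subsection{Summary of the algorithm: Proof of Theorem~\ref{thm:alg}}

{\bf Part 1} solves the linear programs of Section~\ref{sec:frac} and rounds the path weights. If ${\cal D}_g=\emptyset$, there is no feasible multiflow.

\medskip
{\bf Part 2} solves the disjoint paths problem of Section~\ref{sec:small}. If it has no solution, there is no feasible integral multiflow. Otherwise its solution, added to the fixed paths, is a cheapest $F$-dec-min multiflow. We shorten its paths to return to the original network.

\medskip
{\bf Part 3} finds the smallest box by running Parts 1 and 2 with the costs $\chi_a$ and $-\chi_a$ for each $a\in F$.

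\medskip
{\bf Part 4} computes the data of Theorem~\ref{thm:desc} from an $F$-dec-min multiflow with load vector $z$. We need a vector $p$ satisfying (a) and (b) of Section~\ref{sec:box}. In (b), it suffices to compare $z$ with the $x\in\Lambda$ satisfying $\|x-z\|_\infty\le2$. Indeed, these include $z\pm2\chi_a$. By convexity, a component farther from $z(a)$ can then be moved by two towards $z(a)$ without increasing $\Phi(x)-px$.

Thus (b) consists of inequalities $p(x-z)\le\Phi(x)-\Phi(z)$ of length polynomial in the size of $G$, and the inequalities of (a) have coefficients $0,\pm1$. A violated inequality of (a) is found by a sign test and shortest path computations. One of (b) is found by a minimum $O$-join computation, as in Section~\ref{sec:box}, with each $\varphi_a$ restricted to $[z(a)-2,z(a)+2]$. The ellipsoid method \cite[Chapter~6]{GLS} therefore finds $p$ in time polynomial in the size of $G$. By (b) and convexity, $x^\circ(a)$ can be chosen within distance one of $z(a)$. Theorem~\ref{thm:EJ}(B) and Part 3 then supply the remaining data.
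\finbox

\section{Remarks on the limits of the theorems}\label{sec:lim}

\subsection{The width and the laminar family}

\begin{example}\label{ex}
Take triangles $rr'r''$ and $ss's''$ and three further nodes $v_1,v_2,v_3$. Let $F$ consist of six further edges $rv_i$ and $v_is$, with $h_a(j)=j$. Every node is a terminal forming its own class. The nodes $r,s$ have capacity $6$, the other triangle nodes have capacity $3$, and each $v_i$ has capacity $2$. The edges are uncapacitated and $K=15$, so a feasible multiflow saturates all nodes.

A feasible integral load vector is an affine function of $y:=(x(rv_1),x(rv_2),x(rv_3))$, which ranges over the vectors of $\{0,1,2\}^3$ with even sum. Since $x(v_is)=2-y_i$, the $F$-dec-min solutions are the six vectors $y=(1,1,1)\pm\chi_i$. Hence the bound in Theorem~\ref{thm:width} is attained.

The load vector belonging to $y=(2,2,0)$ is not $F$-dec-min. Yet it lies in the affine hull of the six optimal load vectors, and in the smallest box containing them. So the $F$-dec-min set is not cut out by a box and a face of the convex hull of the feasible integral load vectors. In particular, (O3) cannot be omitted.
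\end{example}

Theorems \ref{thm:width} and \ref{thm:alg} allow inner nodes to have capacities and to belong to $F$. We have not obtained an exact description like Theorem~\ref{thm:desc} in that generality.

\subsection{Other commodity graphs}

More generally, fix a simple {\bf commodity graph} $\Gamma$ on $T$ without isolated nodes, and require the ends of an admissible path to be adjacent in $\Gamma$. Our theorems treat the case when $\Gamma$ is complete multipartite.

\begin{theorem}
If $\Gamma$ is not complete multipartite, then deciding whether a feasible integral multiflow exists is NP-hard. Moreover, for each $k\ge1$ there is an instance with two $F$-dec-min load vectors which differ by $k$ on an element of $F$.
\end{theorem}

\Proof
There is an edge $s_2t_2$ of $\Gamma$ and a third node $s_1$ adjacent to neither of its ends. Let $t_1$ be a neighbour of $s_1$. Give $s_i$ and $t_i$ capacity $k_i$, give the other terminals capacity zero, and let $K=k_1+k_2$. A feasible multiflow saturates these four terminals. Its paths at $s_1$ must end at $t_1$, and they exhaust the capacity of $t_1$. So an integral one consists of $k_1$ paths between $s_1$ and $t_1$ and $k_2$ paths between $s_2$ and $t_2$. By attaching the four terminals as pendant nodes to an arbitrary network, we obtain the undirected integral two-commodity flow problem, which is NP-hard \cite{EIS}.

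For the second statement let $k_1=k_2=k$, and take a $k\times k$ grid of inner nodes of capacity one. Join $s_1,t_1,s_2,t_2$ to all nodes of its left, right, top and bottom side, respectively. Let $F$ consist of two further edges $s_1t_1$ and $s_2t_2$, with $h_a(j)=j$. All edges are uncapacitated. A left--right path and a top--bottom path of the grid share a node, so one of the two edges in $F$ has load $k$. Using the rows or the columns, we obtain the loads $(0,k)$ and $(k,0)$ on $F$. Both are dec-min.
\finbox

\end{document}
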